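\documentclass[12pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Example}{Example}

\newcommand{\m}{\mathbf}
\newcommand{\iv}[1]{{#1}^{-1}}
\newcommand{\F}{\mathsf{O}}
\newcommand{\RG}{\mathsf{R}(\m{G})}
\newcommand{\BG}{\mathsf{B}(\m{G})}
\newcommand{\LG}{\mathcal{LG}}

\title{Chains of translates and validity\\ in lattice-ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of a theorem of Colacito and Metcalfe: elements $t_1,\dots,t_n$ of a free group are all positive in some right order exactly when $e\le t_1\lor\dots\lor t_n$ fails in some lattice-ordered group, and exactly when $\{t_1,\dots,t_n\}$ lies outside a certain inductively defined family. Both equivalences come from one application of Zorn's lemma, which produces a set whose right translates form a chain. A single cancellation takes the place of the structure theory of lattice-ordered groups. The argument covers all right-orderable groups and also gives the corresponding theorems for two-sided orders.
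\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short, self-contained proof of the correspondence, due to Colacito and Metcalfe~\cite{CM19}, between right orders on groups and valid inequations of lattice-ordered groups ($\ell$-groups). We obtain it, together with their inductive description of the sets that extend to right orders, from one elementary extension criterion.

An $\ell$-group is a group with a lattice order that is preserved by left and right multiplication. It is an ordered group (o-group) when this order is total. We need just two facts about the class $\LG$ of $\ell$-groups, both immediate from the definition. Translations are order-automorphisms and therefore preserve joins; and the order-automorphisms of any chain form an $\ell$-group under composition and the pointwise order.

A right order of a group $\m{G}$ is a total order preserved by right multiplication. Its positive cone $Q=\{a\in G\mid e<a\}$ is a subsemigroup, and $G$ is the disjoint union of $Q$, $\{e\}$, and $\iv{Q}$. A set $S\subseteq G$ \emph{extends to a right order} if it lies in some such cone. The main theorem of~\cite{CM19} states that three conditions on elements $t_1,\dots,t_n$ of a free group $\m{G}$ are equivalent: the set $\{t_1,\dots,t_n\}$ extends to no right order; it belongs to an inductively defined family $\RG$; and $e\le t_1\lor\dots\lor t_n$ is valid in $\LG$.

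The original proof develops closure properties of $\RG$, uses Zorn's lemma to find a subsemigroup whose complement is also a subsemigroup, and uses it again, with a case analysis, to reach a right order. There are also two inductions on derivations, one relying on a criterion for extending partial right orders by choices of signs, the other on a quasi-equation for $\ell$-groups from~\cite{GM16}. A proof-theoretic treatment appears in~\cite{CM17}. The equivalence of the first and third conditions can alternatively be deduced from a theorem of Hollister~\cite{Hol65}, as noted in~\cite{CM19}, from Holland's embedding theorem~\cite{Hol63}, or from the descriptions of free $\ell$-groups and their prime subgroups in~\cite{Con70,CMa20}. These deductions are brief, but they leave the construction of a chain to the quoted theorem, and they do not address $\RG$.

Our proof rests on the following observation: if a set $T$ is positive in a right order, then so is one of $T\cup Ta$ and $T\cup T\iv{a}$. Enlarging a set in this way for as long as possible gives a set $P$ whose translates $Pa$ are comparable under inclusion. Since inclusion is already transitive and invariant under translation, we never have to verify that a set is a subsemigroup. The resulting criterion (Theorem~\ref{t:criterion}) applies directly both to $\ell$-groups and to $\RG$, and yields the three-way equivalence for every right-orderable group (Theorem~\ref{t:main}). No convex subgroups, prime ideals, quotients, or even distributivity of the lattice are used. To specialize to free groups we quote, as does~\cite{CM19}, the classical fact that these are right-orderable. The final section treats two-sided orders.

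Several ingredients have earlier sources. For commutative groups, the rule (O2) below occurs in work of Coquand, Lombardi, and Neuwirth~\cite[Corollary~1.3]{CLN21} that builds on Lorenzen~\cite{Lor50}; it is derived there using distributivity. Cancelling a finite join goes back to the ideal theory of Pr\"ufer and Lorenzen, and the maximality argument is in the spirit of Krull's construction of valuation rings (see~\cite{Neu20}). Anderson and Edwards~\cite{AE84} obtain chains in a related way from prime ideals of distributive $\ell$-monoids. Maximal sets outside $\RG$ already appear in~\cite{CM19}, and breaking ties lexicographically is standard (see~\cite{Con59,CR16}). The contribution here is to show that (O2) suffices to construct a right order, and that it can be checked in a few lines in both of the required cases.

\section{An extension criterion for right orders}\label{s:criterion}

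Throughout this section, $\m{G}$ is a group. Call a family $\F$ of subsets of $G$ an \emph{obstruction family} if
\begin{itemize}
\item[(O1)] $\{e\}\in\F$, and every superset in $G$ of a member of $\F$ belongs to $\F$;
\item[(O2)] for all finite $T\subseteq G$ and $a\in G$,
\[
T\cup Ta\in\F\ \text{ and }\ T\cup T\iv{a}\in\F\quad\Longrightarrow\quad T\in\F.
\]
\end{itemize}

\begin{Example}
The sets that extend to no right order form an obstruction family. Indeed, if $T$ lies in a positive cone $Q$, then so does $Ta$ or $T\iv{a}$, because $a$ or $\iv{a}$ belongs to $Q\cup\{e\}$.
\end{Example}

The criterion says that, for a right-orderable group, this is the smallest example.

\begin{Theorem}\label{t:criterion}
If $\F$ is an obstruction family on a right-orderable group $\m{G}$, then every $S\subseteq G$ with $S\notin\F$ extends to a right order of $\m{G}$.
\end{Theorem}

The first step does not require orderability.

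\begin{Lemma}\label{l:chain}
Let $\F$ be an obstruction family on $\m{G}$. Every $S\subseteq G$ with $S\notin\F$ is contained in a set $P\subseteq G$ that is maximal with respect to having no finite subset in $\F$. Moreover, $e\notin P$, and the translates $Pa$ $(a\in G)$ form a chain under inclusion.
\end{Lemma}

\begin{proof}
By (O1), $S$ has no finite subset in $\F$. This property is preserved by unions of chains, so $P$ exists by Zorn's lemma. Also $e\notin P$, since $\{e\}\in\F$.

Suppose that $Pc\not\subseteq P$ and $P\iv{c}\not\subseteq P$ for some $c\in G$. By maximality, each of $P\cup Pc$ and $P\cup P\iv{c}$ has a finite subset in $\F$. For a large enough finite $T\subseteq P$, these subsets lie in $T\cup Tc$ and $T\cup T\iv{c}$, respectively. Then $T\in\F$ by (O1) and (O2), a contradiction. So $Pc\subseteq P$ or $P\iv{c}\subseteq P$ for every $c$, and taking $c=a\iv{b}$ gives $Pa\subseteq Pb$ or $Pb\subseteq Pa$.
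\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
Take $P\supseteq S$ as in Lemma~\ref{l:chain} and any right order $\prec$ of $\m{G}$, and define
\begin{equation}\label{eq:lex}
a<b\quad:\Longleftrightarrow\quad Pa\supsetneq Pb\ \text{ or }\ (Pa=Pb\text{ and }a\prec b).
\end{equation}
This compares the pairs $(Pa,a)$ lexicographically in a product of two chains, so it is a total order. Both clauses are preserved by right multiplication. If $s\in S$, then $s\in P$, whereas $s\notin Ps$ because $e\notin P$. As $P$ and $Ps$ are comparable, $P\supsetneq Ps$, and so $e<s$.
\end{proof}

\section{Right orders and validity in $\ell$-groups}\label{s:main}

Following~\cite{CM19}, let $\RG$ be the least family $\F$ of subsets of a group $\m{G}$ such that, for all $U\subseteq G$ and $a,b\in G$,
\begin{itemize}
\item[(R1)] if $U\cap\iv{U}\neq\emptyset$, then $U\in\F$;
\item[(R2)] if $U\cup\{a\}\in\F$ and $U\cup\{b\}\in\F$, then $U\cup\{ab\}\in\F$.
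\end{itemize}
When $\m{G}$ has a presentation $\langle X\mid R\rangle$, we use the same symbol for a group term over $X$ and its value in $\m{G}$. The notation $\Sigma\models_{\LG}\varepsilon$ means that every assignment of the variables in an $\ell$-group that satisfies the equations in $\Sigma$ also satisfies $\varepsilon$.

\begin{Theorem}[{\cite[Theorems~2 and~3]{CM19}}]\label{t:main}
Let $\m{G}=\langle X\mid R\rangle$ be right-orderable and let $t_1,\dots,t_n$ $(n\ge1)$ be group terms over $X$. These conditions are equivalent:
\begin{itemize}
\item[\rm(1)] $\{t_1,\dots,t_n\}$ extends to no right order of $\m{G}$;
\item[\rm(2)] $\{t_1,\dots,t_n\}\in\RG$;
\item[\rm(3)] $\{r\approx e\mid r\in R\}\models_{\LG}e\le t_1\lor\dots\lor t_n$.
\end{itemize}
\end{Theorem}

\noindent
Every free group is right-orderable (see~\cite{CR16}), so the theorem for free groups is the case $R=\emptyset$, where (3) reads $\LG\models e\le t_1\lor\dots\lor t_n$.

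The proof consists in recognizing two obstruction families. For a group homomorphism $h$ from a group $\m{G}$ to an $\ell$-group, put
\[
\F_h=\Bigl\{S\subseteq G\Bigm| e\le\bigvee h[T]\text{ for some non-empty finite }T\subseteq S\Bigr\}.
\]
In particular, a non-empty finite set $S$ belongs to $\F_h$ exactly when $e\le\bigvee h[S]$.

\begin{Lemma}\label{l:cancel}
$\F_h$ is an obstruction family.
\end{Lemma}

\begin{proof}
(O1) is clear. For (O2), let $T$ be finite with $T\cup Ta,\,T\cup T\iv{a}\in\F_h$. Then $T\neq\emptyset$, and for $w=\bigvee h[T]$ and $c=h(a)$ we have $e\le w\lor wc$ and $e\le w\lor w\iv{c}$. Multiplying the second inequality on the right by $c$ gives $c\le wc\lor w$. Hence
\[
e\lor c\ \le\ w\lor wc\ =\ w(e\lor c).
\]
Cancelling $e\lor c$ yields $e\le w$, that is, $T\in\F_h$.
\end{proof}

\begin{Lemma}\label{l:R}
For any group $\m{G}$, the family $\RG$ is an obstruction family, and none of its members extends to a right order.
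\end{Lemma}

\begin{proof}
We have $\{e\}\in\RG$ by (R1), and a derivation using (R1) and (R2) remains a derivation when the same elements are added to all of its sets. This proves (O1).

For (O2), let $T$ be finite with $T\cup Ta,\,T\cup T\iv{a}\in\RG$. If $t\in T$ and $U\supseteq T\cup\{a\}$, then $U\cup\{\iv{t}\}\in\RG$ by (R1). As in~\cite[Lemma~1(d)]{CM19}, we apply (R2) to the product $\iv{t}\cdot ta=a\in U$ and obtain
\[
U\cup\{ta\}\in\RG\quad\Longrightarrow\quad U\in\RG.
\]
Starting from $T\cup\{a\}\cup Ta$ and using this once for each $t\in T$, we reach $T\cup\{a\}\in\RG$. Consequently $U\cup\{a\}\in\RG$ for every $U\supseteq T$. For such $U$ and $t\in T$, applying (R2) to the product $t\iv{a}\cdot a=t\in U$ gives
\[
U\cup\{t\iv{a}\}\in\RG\quad\Longrightarrow\quad U\in\RG.
\]
Starting now from $T\cup T\iv{a}$, we reach $T\in\RG$.

Finally, let $Q$ be the positive cone of a right order. Then $Q\cap\iv{Q}=\emptyset$, and $ab\in Q$ implies $a\in Q$ or $b\in Q$. So the family of sets not contained in $Q$ satisfies (R1) and (R2), and therefore includes $\RG$.
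\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $S=\{t_1,\dots,t_n\}\subseteq G$. Theorem~\ref{t:criterion} and Lemma~\ref{l:R} give (1)~$\Leftrightarrow$~(2).

Assignments in an $\ell$-group $\m{L}$ that satisfy $r\approx e$ for all $r\in R$ correspond to group homomorphisms $h\colon\m{G}\to\m{L}$. Thus (3) says that $S\in\F_h$ for all such $\m{L}$ and $h$, and Theorem~\ref{t:criterion} and Lemma~\ref{l:cancel} give (1)~$\Rightarrow$~(3).

For (3)~$\Rightarrow$~(1), we use the regular representation, as in~\cite{CM19}. If $S$ extends to a right order, then reversing it gives a right order with $t_i<e$ for all $i$. Let $\m{L}$ be the $\ell$-group of order-automorphisms of this chain, acting on the right, and let $h(a)$ be the map $g\mapsto ga$. Then $h$ is a group homomorphism, and $\bigvee h[S]$ sends $e$ to $\max S<e$. So $\bigvee h[S]$ is not above the identity map, and (3) fails.
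\end{proof}

This completes the proof of the main theorem. The same lemmas also give the general right ordering theorem of Colacito and Metcalfe.

\begin{Theorem}[{\cite[Theorem~1]{CM19}}]\label{t:right}
Let $\m{G}$ be a group.
\begin{itemize}
\item[\rm(a)] $\m{G}$ has a right order exactly when $\RG$ contains no singleton other than $\{e\}$.
\item[\rm(b)] In that case, $\RG$ consists of precisely the subsets of $G$ that extend to no right order.
\end{itemize}
\end{Theorem}

\begin{proof}
If $\m{G}$ has a right order, then (b) holds by Theorem~\ref{t:criterion} and Lemma~\ref{l:R}. Each $c\neq e$ is positive in this order or in its reverse, so $\{c\}\notin\RG$.

Conversely, suppose that $\{c\}\notin\RG$ for each $c\neq e$, and choose $P_c\ni c$ by Lemma~\ref{l:chain}. The map $a\mapsto(P_ca)_{c\neq e}$ is injective: if $a\neq b$ and $c=b\iv{a}$, then $b\in P_ca\setminus P_cb$. Well-order the indices $c$ and compare these sequences lexicographically. This totally orders $G$, and right multiplication preserves the comparison in every coordinate.
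\end{proof}

\section{Two-sided orders and validity in ordered groups}\label{s:orders}

An \emph{order} of $\m{G}$ is a right order that is also preserved by left multiplication. The corresponding family $\BG$ of~\cite{CM19} is the least family $\F$ satisfying (R1), (R2), and
\begin{itemize}
\item[(R3)] if $U\cup\{ba\}\in\F$, then $U\cup\{ab\}\in\F$.
\end{itemize}
One further observation adapts the preceding proofs to this setting.

\begin{Lemma}\label{l:normal}
Let $\F$ be an obstruction family on $\m{G}$ satisfying {\rm(R3)}. For $P$ as in Lemma~\ref{l:chain} and all $a,b,g\in G$, we have $Pa\subseteq Pb$ if and only if $Pga\subseteq Pgb$. Hence, if $\m{G}$ has an order, every $S\subseteq G$ with $S\notin\F$ extends to an order.
\end{Lemma}

\begin{proof}
If $ba\notin P$, then maximality and (O1) give a finite $T\subseteq P$ with $T\cup\{ba\}\in\F$. By (R3), $T\cup\{ab\}\in\F$, so $ab\notin P$. Thus $P$ is invariant under conjugation, and the first claim follows from $Pg=gP$. For the second, take $\prec$ in~\eqref{eq:lex} to be an order. Both clauses are then preserved by left multiplication as well.
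\end{proof}

\begin{Theorem}[{\cite[Theorem~7]{CM19}}]\label{t:order}
Theorem~\ref{t:right} holds with orders in place of right orders and $\BG$ in place of $\RG$.
\end{Theorem}

\begin{proof}
The first two paragraphs of the proof of Lemma~\ref{l:R}, with (R3) also allowed in derivations, show that $\BG$ is an obstruction family. The positive cone $Q$ of an order contains $ab$ exactly when it contains $ba$, so the family of sets not contained in $Q$ satisfies (R3) as well as (R1) and (R2). Hence no member of $\BG$ extends to an order. Now repeat the proof of Theorem~\ref{t:right}; by Lemma~\ref{l:normal}, the right orders constructed there are orders.
\end{proof}

\begin{Theorem}[{\cite[Theorem~8]{CM19}}]
Let $\m{G}$ be the relatively free group over $X$ in a variety $\mathcal{V}$ of groups, and assume that $\m{G}$ has an order. For group terms $t_1,\dots,t_n$ $(n\ge1)$ over $X$, these conditions are equivalent:
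\begin{itemize}
\item[\rm(1)] $\{t_1,\dots,t_n\}$ extends to no order of $\m{G}$;
\item[\rm(2)] $\{t_1,\dots,t_n\}\in\BG$;
\item[\rm(3)] $e\le t_1\lor\dots\lor t_n$ is valid in every o-group whose underlying group is in $\mathcal{V}$.
\end{itemize}
\end{Theorem}

\begin{proof}
Theorem~\ref{t:order} gives (1)~$\Leftrightarrow$~(2). An assignment in an o-group $\m{L}$ as in (3) extends to a group homomorphism $h\colon\m{G}\to\m{L}$. Since $\m{L}$ is a chain, $\F_h$ consists of the sets containing some $a$ with $e\le h(a)$. This family satisfies (R3), because $h(ab)$ and $h(ba)$ are conjugate. So Lemmas~\ref{l:cancel} and~\ref{l:normal} give (1)~$\Rightarrow$~(3). Conversely, if all the $t_i$ are positive in an order of $\m{G}$, then the inequation fails in $\m{G}$ with the reverse order.
\end{proof}

\end{document}
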